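\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Short proofs for curvature on birth-death processes]
{Short proofs for Bakry-\'Emery curvature\\ on birth-death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Hua and M\"unch on Bakry-\'Emery
curvature of linear graphs, using one test function at each vertex. On physical
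graphs with non-negative curvature, a harmonic test function shows that the
geometric mean of consecutive edge weights is concave. This forces constant
weights on $\Z$, and the same inequality gives stochastic completeness when the
curvature decays at most quadratically. On normalized graphs, we take the test
function from the model space, which reduces the Bishop-Gromov comparison to a
termwise estimate. The optimal measure growth, volume doubling and a Poincar\'e
inequality with an improved constant follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower Ricci curvature bound controls the global geometry of a complete
Riemannian manifold. Non-negative curvature gives volume doubling and the
parabolic Harnack inequality \cite{LiYau}, and a lower bound of order $-R^2$ at
distance $R$ gives stochastic completeness, see \cite{Gri}. On graphs, Ricci
bounds can be replaced by the curvature dimension condition $\CD(K,D)$ of Bakry
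and \'Emery \cite{BE,Sch,LinYau}. The classical proofs do not carry over, since
they depend on the chain rule.

Hua and M\"unch \cite{HM} obtained the discrete counterparts for birth-death
processes, that is, for weighted paths. Their paper has four principal
conclusions: constancy of the weights on $\Z$, stochastic completeness, a
Bishop-Gromov comparison, and volume doubling together with the Poincar\'e
inequality. Volume doubling has since been proved on general graphs, under
$\CD(0,D)$ by M\"unch \cite{Mu} and by Russ and Pajot \cite{RP}, and under
$\CD(0,\infty)$ in \cite{BPS,GHH,DLZ}. The last two papers also obtain Poincar\'e
inequalities. These results rest on a non-linear heat flow and assume bounded
geometry, and they do not give the explicit constants of \cite{HM}.

The proofs in \cite{HM} express $\CD(K,D)$ by a determinant inequality and solve
it for the next weight or the next jump rate. The resulting non-linear recursions
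then have to be analyzed. For the constancy of the weights, one maximizes over an
intermediate weight and iterates a fractional linear map. For the comparison
theorem, one needs monotonicity properties of a rational function of four
variables. The Poincar\'e inequality is derived from Cheeger's inequality.

In this paper, we prove all four conclusions without these steps. We keep
$\CD(K,D)$ as a quadratic inequality in the two fluxes of a test function at a
vertex, and we evaluate it at a single pair of fluxes. For physical graphs, we
take equal fluxes. For normalized graphs, we take the pair for which the model
space has equality. The only result used without proof is the standard series
test for stochastic completeness.

\subsection{Setup and notation}

A \emph{linear graph} $G=(V,w,m)$ consists of an interval $V\subset\Z$ with at
least two points, a weight $w_n=w(n,n+1)=w(n+1,n)>0$ whenever $n,n+1\in V$, and a
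measure $m:V\to(0,\infty)$. All other weights are zero. We call $G$
\emph{physical} if $m\equiv1$, and \emph{normalized} if $m(n)=w_{n-1}+w_n$. The
birth and death rates are
\[
a_n:=\frac{w_n}{m(n)},\qquad b_n:=\frac{w_{n-1}}{m(n)}.
\]
For $f,g:V\to\R$, we put
\begin{gather*}
\Delta f(n):=a_n\big(f(n+1)-f(n)\big)+b_n\big(f(n-1)-f(n)\big),\\
2\Gamma(f,g):=\Delta(fg)-f\Delta g-g\Delta f,\qquad
2\Gamma_2f:=\Delta\Gamma f-2\Gamma(f,\Delta f),
\end{gather*}
where $\Gamma f:=\Gamma(f,f)$. Given $K\in\R$ and $D\in(0,\infty]$, the condition
$\CD(K,D,n)$ means that
\[
\Gamma_2f(n)\geq\frac1D(\Delta f(n))^2+K\,\Gamma f(n)\qquad\text{for all }f,
\]
and $\CD(K,D)$ means that this holds at every $n\in V$. The \emph{curvature}
$\Kc_{G,n}(D)$ is the supremum of all $K$ with $\CD(K,D,n)$. We write
$B_R(n):=\{j\in V:|j-n|\leq R\}$. A pseudo metric $\rho$ on $V$ is
\emph{intrinsic} if $\sum_jw(n,j)\rho(n,j)^2\leq m(n)$ for all $n$.

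\subsection{Main results}

The following theorems are due to Hua and M\"unch, and we cite them by their
numbers in the arXiv version of \cite{HM}. The first two concern the infinite
line.

\begin{theorem}[{\cite[Theorem~1.1]{HM}}]\label{thm:phys}
A physical linear graph on $\Z$ with $\CD(0,\infty)$ has constant edge weights.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{HM}}]\label{thm:norm}
A normalized linear graph on $\Z$ with $\CD(0,D)$ for some $D<\infty$ has
constant edge weights.
\end{theorem}

On the half line the weights may grow, at a rate limited by the curvature.

\begin{theorem}[{\cite[Theorems~1.6 and~1.5]{HM}}]\label{thm:sc}
Let $G$ be a physical linear graph on $\N_0$.
\begin{enumerate}
\item If the negative part of $\Kc_{G,n}(\infty)$ is $\Oc(\rho(0,n)^2)$ for some
intrinsic pseudo metric $\rho$, then $G$ is stochastically complete.
\item If $\CD(-k,\infty)$ holds with $k\geq0$, then $w_n=\Oc(n+kn^2)$.
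\end{enumerate}
\end{theorem}

We next state the comparison theorem for normalized graphs.

\begin{theorem}[{\cite[Theorem~1.8]{HM}}]\label{thm:comp}
Let $G$ be a normalized linear graph with $0\in V$. Let $G_0$ be a normalized
linear graph on $\N_0$ with rates $A_n,B_n$ and measure $m_0$. Assume that, for
some $\Nc:\N_0\to(2,\infty]$,
\[
\Kc_{G_0,n}(\Nc(n))\leq\min\big\{0,\Kc_{G,n}(\Nc(n))\big\},
\qquad n\in V\cap\N_0.
\]
Then $a_n\leq A_n$ on $V\cap\N_0$, and $m/m_0$ is non-increasing on this set.
\end{theorem}

The statement in \cite{HM} also admits $\Nc(n)=2$. Our proof covers this value
except in one degenerate situation, in which the conclusion can fail, see
Remark~\ref{rem:two}. Comparison with a model of curvature zero leads to the
last two theorems.

\begin{theorem}[{\cite[Theorem~1.9]{HM}}]\label{thm:growth}
Let $G$ be a normalized linear graph with $\N_0\subset V$ and with $\CD(0,D)$,
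where $4\leq D<\infty$. Then $a_n\geq\frac12$ for all $n$, the measure $m$ is
non-decreasing, and
\[
\frac{m(j)}{m(i)}\leq\left(\frac{j+1}{i+1}\right)^{D-2},\qquad 0\leq i\leq j.
\]
The exponent cannot be lowered.
\end{theorem}

\begin{theorem}[{\cite[Corollaries~1.11, 1.14 and Theorem~1.13]{HM}}]
\label{thm:del}
Let $G$ be an infinite normalized linear graph with $\CD(0,D)$, where $D<\infty$.
Let $o\in V$ and $R>0$.
\begin{enumerate}
\item If $D\geq4$, then $m(B_{2R}(o))\leq2^{D-1}m(B_R(o))$.
\item One has $w(i,j)\geq m(i)/D$ for all adjacent $i,j\in V$.
\item If $f:V\to\R$ has mean $f_B$ on $B_R(o)$ with respect to $m$, then
\[
\sum_{i\in B_R(o)}m(i)(f(i)-f_B)^2
\leq3R^2\sum_{i,j\in B_R(o)}w(i,j)(f(i)-f(j))^2.
\]
\end{enumerate}
\end{theorem}

In \cite{HM}, part (3) has the constant $16$ and the ball $B_{2R}(o)$ on the
right. As explained there, these three properties give the parabolic Harnack
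inequality and Gaussian heat kernel bounds through Delmotte's theorem \cite{Del}.
We do not revisit the sufficient conditions for curvature bounds, the examples
or the applications in \cite{HM}.

Section~\ref{s:pre} derives the quadratic inequality. Section~\ref{s:phy}
contains the proofs of Theorems~\ref{thm:phys} and~\ref{thm:sc}. The remaining
theorems are proved in Section~\ref{s:nor}, which is independent of
Section~\ref{s:phy}.

\section{Preliminaries}\label{s:pre}

The next lemma is the criterion of Hua and Lin \cite{HL}, see also
\cite[Proposition~2.1]{HM}, in different variables. We include its proof.

\begin{lemma}\label{lem:cd}
Let $\theta:=1-2/D$. A linear graph satisfies $\CD(K,D,n)$ if and only if, for
all $x,y\in\R$,
\begin{equation}\label{eq:cd}
\begin{split}
0\leq2\theta(y-x)^2&+(3a_{n-1}-b_{n-1}-a_n-b_n-2K)\frac{x^2}{b_n}\\
&+(3b_{n+1}-a_{n+1}-a_n-b_n-2K)\frac{y^2}{a_n}.
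\end{split}
\end{equation}
If $n-1\notin V$, we take $x=0$ and omit the term with $x^2/b_n$. The same
convention applies to $y$ if $n+1\notin V$.
\end{lemma}

\begin{proof}
Define the \emph{fluxes} of $f$ at $n$ by $x:=b_n(f(n)-f(n-1))$ and
$y:=a_n(f(n+1)-f(n))$. Then $\Delta f(n)=y-x$ and
$2\Gamma f(n)=x^2/b_n+y^2/a_n$. The definition of $\Gamma_2$ reads
\[
4\Gamma_2f(n)=2(\Delta f(n))^2-2(a_n+b_n)\Gamma f(n)+b_nT_{n-1}+a_nT_{n+1},
\]
where $T_j:=2\Gamma f(j)-2(f(j)-f(n))\Delta f(j)$. With $Y:=f(n+1)-f(n)$ and
$Z:=f(n+2)-f(n+1)$, we have
\[
T_{n+1}=a_{n+1}(Z-Y)^2+(3b_{n+1}-a_{n+1})Y^2.
\]
The first term is absent if $n+2\notin V$, and otherwise its minimum over
$f(n+2)$ is zero. So for given $y$, the minimum of $a_nT_{n+1}$ is
$(3b_{n+1}-a_{n+1})y^2/a_n$. By reflection, the minimum of $b_nT_{n-1}$ over
$f(n-2)$ is $(3a_{n-1}-b_{n-1})x^2/b_n$. Hence the right side of \eqref{eq:cd} is
the minimum of $4\big(\Gamma_2f-\frac1D(\Delta f)^2-K\Gamma f\big)(n)$ over all
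$f$ with fluxes $x,y$.
\end{proof}

\begin{rem}\label{rem:min}
By the lemma, $\Kc_{G,n}(D)$ is the minimum of a Rayleigh quotient in at most two
variables; see \cite{CKLP} for this point of view on general graphs. Thus
\eqref{eq:cd} holds for all $x,y$ exactly when $K\leq\Kc_{G,n}(D)$. Among these
$K$, the value $\Kc_{G,n}(D)$ is the one for which equality occurs at some
$(x,y)\neq(0,0)$.
\end{rem}

\section{Physical linear graphs}\label{s:phy}

Here $a_n=w_n$ and $b_n=w_{n-1}$. We consider the geometric means
\[
g_n:=\sqrt{w_{n-1}w_n}.
\]

\begin{lemma}\label{lem:concave}
If a physical linear graph satisfies $\CD(-k,\infty,n)$ and $n\pm1\in V$, then
\begin{gather}
\left(\frac{w_{n+1}}{w_n}+\frac{w_n}{w_{n-1}}\right)
+\left(\frac{w_{n-1}}{w_n}+\frac{w_{n-2}}{w_{n-1}}\right)
\leq4+\frac{2k}{w_{n-1}}+\frac{2k}{w_n},\label{eq:ratios}\\
g_{n+1}-2g_n+g_{n-1}
\leq k\left(\sqrt{\frac{w_n}{w_{n-1}}}+\sqrt{\frac{w_{n-1}}{w_n}}\right).
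\label{eq:concave}
\end{gather}
\end{lemma}

\begin{proof}
Put $x=y=1$ in \eqref{eq:cd}, which corresponds to a test function that is
harmonic at $n$. This gives \eqref{eq:ratios}. By the inequality of arithmetic
and geometric means, the two brackets there are at least $2g_{n+1}/g_n$ and
$2g_{n-1}/g_n$. Multiplying by $g_n/2$ gives \eqref{eq:concave}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phys}]
By \eqref{eq:concave} with $k=0$, the sequence $g$ is concave on $\Z$. Being
positive, it is constant. So $w_{n+1}=w_{n-1}$ for all $n$, and
\eqref{eq:ratios} becomes $w_n/w_{n-1}+w_{n-1}/w_n\leq2$. This forces
$w_n=w_{n-1}$.
\end{proof}

\subsection{Stochastic completeness and growth of the weights}

A linear graph on $\N_0$ is stochastically complete, meaning that its process
does not explode, if and only if $\sum_nm(\{0,\dots,n\})/w_n=\infty$, see
\cite[Theorem~5]{KLW}. The logarithmic bound for $\rho$ in the next proof is taken
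from \cite{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
(1) Suppose that $S:=\sum_n(n+1)/w_n<\infty$. Since
$\rho(j,j+1)\leq w_j^{-1/2}$, the Cauchy-Schwarz inequality gives
\[
\rho(0,n)^2\leq\Big(\sum_{j<n}w_j^{-1/2}\Big)^2
\leq S\sum_{j<n}\frac1{j+1}=\Oc(\log n).
\]
So for large $n$, Lemma~\ref{lem:concave} applies with $k=C\log n$. As
$w_n\geq(n+1)/S$, the right side of \eqref{eq:ratios} is bounded, and hence so
are $w_n/w_{n-1}$ and its reciprocal. Now \eqref{eq:concave} gives
$g_{n+1}-2g_n+g_{n-1}\leq C'\log n$. Summing twice, we get
$w_n=\Oc(g_n)=\Oc(n^2\log n)$. Then $S=\infty$, a contradiction.

(2) Taking $(x,y)=(0,1)$ in \eqref{eq:cd} gives
\begin{equation}\label{eq:nb}
w_{n-1}+w_{n+1}\leq4w_n+2k,\qquad n\geq0.
\end{equation}
Let $n\geq1$. If $w_{n-1},w_n\geq k$, their ratio lies in $[\frac16,6]$, and the
right side of \eqref{eq:concave} is at most $3k$. Otherwise
$w_{n-1}+w_n\leq7k$, and
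\[
g_{n-1}+g_{n+1}\leq\tfrac12(w_{n-2}+w_{n-1}+w_n+w_{n+1})
\leq2(w_{n-1}+w_n)+2k\leq16k.
\]
In both cases $g_{n+1}-2g_n+g_{n-1}\leq16k$, so $g_n=\Oc(n+kn^2)$. Finally,
\eqref{eq:nb} gives $w_n\leq4\min\{w_{n-1},w_n\}+2k\leq4g_n+2k$.
\end{proof}

\section{Normalized linear graphs}\label{s:nor}

Now $a_n+b_n=1$, so both rates are determined by the \emph{drift}
\[
h_n:=a_n-b_n=\frac{w_n-w_{n-1}}{m(n)},\qquad
a_n=\frac{1+h_n}2,\qquad b_n=\frac{1-h_n}2.
\]
For $n,n+1\in V$, inequality \eqref{eq:cd} takes the form
\begin{equation}\label{eq:drift}
(h_{n+1}+K)\frac{y^2}{a_n}\leq\theta(y-x)^2+(h_{n-1}-K)\frac{x^2}{b_n}.
\end{equation}
The advantage of the flux variables is that the term $\theta(y-x)^2$ does not
depend on the graph. Two graphs can therefore be compared term by term.

\subsection{Bishop-Gromov volume comparison}

We use the induction hypothesis of \cite{HM} with a different inductive step.

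\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $H_n$ be the drift of $G_0$. We show that $H_n\geq\max\{h_n,0\}$ on
$V\cap\N_0$. This holds at $0$ because $H_0=1$. Assume that it holds up to $n$,
so that $a_n\leq A_n$ and $b_n\geq B_n$, and let $n+1\in V$.

Put $K:=\Kc_{G_0,n}(\Nc(n))\leq0$ and $\theta:=1-2/\Nc(n)>0$. By
Remark~\ref{rem:min}, some $(x,y)\neq(0,0)$ gives equality in \eqref{eq:drift}
for $G_0$. We test $G$ with the same pair:
\begin{align*}
(h_{n+1}+K)\frac{y^2}{a_n}
&\leq\theta(y-x)^2+(h_{n-1}-K)\frac{x^2}{b_n}\\
&\leq\theta(y-x)^2+(H_{n-1}-K)\frac{x^2}{B_n}
=(H_{n+1}+K)\frac{y^2}{A_n}.
\end{align*}
The second step uses $H_{n-1}-K\geq0$. For $n=0$ we have $x=0$, and the terms
with index $n-1$ are absent. The sum in the second line is non-negative, and it
would be positive if $y=0$. Hence $y\neq0$ and $H_{n+1}\geq-K\geq0$. Since
$a_n\leq A_n$, we also get $h_{n+1}+K\leq H_{n+1}+K$, which completes the
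induction. Consequently,
\[
\frac{m(n+1)}{m(n)}=\frac{a_n}{b_{n+1}}\leq\frac{A_n}{B_{n+1}}
=\frac{m_0(n+1)}{m_0(n)}.\qedhere
\]
\end{proof}

The model space of \cite{HM} is the graph whose reciprocal drift is affine. For
$2<D<\infty$, let $G_D$ be a normalized linear graph on $\N_0$ with drift
\[
H_n=\frac1{u_n},\qquad u_n:=1+\frac{2n}{D-2}.
\]
Its rates are $A_n=\frac{n+D-2}{2n+D-2}$ and $B_n=\frac n{2n+D-2}$. It exists
because $B_0=0$ and all other rates are positive.

\begin{lemma}\label{lem:model}
The curvature $\Kc_{G_D,n}(D)$ vanishes for every $n\in\N_0$.
\end{lemma}

\begin{proof}
Since $u$ is affine, $A_nu_{n+1}-B_nu_{n-1}=H_nu_n+\frac2{D-2}=\frac1\theta$.
So for $K=0$ and $n\geq1$, \eqref{eq:drift} is the Cauchy-Schwarz inequality
\[
y^2\leq\left(\frac1\theta+B_nu_{n-1}\right)
\left(\theta(y-x)^2+\frac{x^2}{B_nu_{n-1}}\right),
\]
with equality for $x=B_nu_{n-1}$ and $y=x+1/\theta$. For $n=0$, both sides of
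\eqref{eq:drift} equal $\theta y^2$. The claim follows from
Remark~\ref{rem:min}.
\end{proof}

\begin{corollary}\label{cor:mono}
Let $G$ be a normalized linear graph with $\sup V=\infty$ and with $\CD(0,D)$ for
some $D<\infty$. Then $h\geq0$. In particular, $a_n\geq\frac12$, and $w$ and $m$
are non-decreasing.
\end{corollary}

\begin{proof}
Increasing $D$, we may assume $D>2$. Fix $n\in V$ and $\ell\geq0$, and relabel
the vertices by $j\mapsto n+\ell-j$. This reverses the sign of the drift and
moves $n$ to $\ell$. Comparison with $G_D$ gives $-h_n\leq1/u_\ell$. Let
$\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Apply Corollary~\ref{cor:mono} to the graph and to its reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The first two assertions are in Corollary~\ref{cor:mono}. Comparison with $G_D$
and Bernoulli's inequality give, for $n\geq0$ and $D\geq4$,
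\[
\frac{m(n+1)}{m(n)}\leq\frac{A_n}{B_{n+1}}
=\left(1+\frac{D-3}{n+1}\right)\left(1+\frac2{2n+D-2}\right)
\leq\left(1+\frac1{n+1}\right)^{D-2}.
\]
Multiply over $i\leq n<j$. For $G_D$ itself, the ratio on the left is
$1+(D-2)/n+\Oc(n^{-2})$, which rules out a smaller exponent.
\end{proof}

\begin{rem}\label{rem:two}
In the proof of Theorem~\ref{thm:comp}, the strict inequality $\theta>0$ served
only to exclude $y=0$. So $\Nc(n)=2$ is allowed as well, unless $n\geq1$ and
$\Kc_{G_0,n}(2)=H_{n-1}=0$. This exception cannot be dropped. Indeed, for graphs
on $\N_0$, \eqref{eq:drift} gives
\[
\Kc_{G,0}(2)=-h_1,\qquad \Kc_{G,n}(2)=\min\{h_{n-1},-h_{n+1}\}\quad(n\geq1).
\]
Let $G$ have weights $1,1,1,\dots$ and let $G_0$ have weights $3,3,3,1,1,\dots$.
Their drifts are $(1,0,0,\dots)$ and $(1,0,0,-\frac12,0,\dots)$. For
$\Nc\equiv2$, all curvatures of both graphs vanish, except that
$\Kc_{G_0,4}(2)=-\frac12$. So the curvature hypothesis holds, but
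$a_3=\frac12>\frac14=A_3$.
\end{rem}

\subsection{Volume doubling and Poincar\'e inequality}

Part (1) of the next proof condenses the sphere doubling argument of \cite{HM}.
Part (3) is the usual path argument, as in \cite{DS}.

\begin{proof}[Proof of Theorem~\ref{thm:del}]
After a reflection and a translation, $\sup V=\infty$ and $o=0$. Thus
Corollary~\ref{cor:mono} applies.

(1) Map $j\in B_{2R}(0)$ to the point $i\in B_R(0)$ obtained by rounding $j/2$
towards zero. If $j\leq0$, then $m(j)\leq m(i)$. If $j>0$, then
$j+1\leq2(i+1)$, so $m(j)\leq2^{D-2}m(i)$ by Theorem~\ref{thm:growth}. Each
$i\neq0$ has at most two preimages, and those of $0$ lie in $\{-1,0,1\}$. Since
$2+2^{D-2}\leq2^{D-1}$, the preimage of every $i$ has measure at most
$2^{D-1}m(i)$. Sum over $i$.

(2) Taking $(x,y)=(0,1)$ and $K=0$ in \eqref{eq:drift} gives
$0\leq h_{n+1}\leq\theta a_n$ for $n\in V$. Hence $D\geq2$ and
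$h_{n+1}\leq\theta$. It follows that $b_{n+1}\geq1/D$ and
$a_n\geq\frac12\geq1/D$.

(3) We may assume $R\geq1$, since otherwise the ball is a point. Write
$B_R(0)=\{s,\dots,t\}$, so that the sum on the right side of (3) is
\[
\mathcal E:=\sum_{n=s}^{t-1}2w_n(f(n+1)-f(n))^2.
\]
As $w$ is non-decreasing, $m(i)\leq2w_n$ for $i\leq n$. By the Cauchy-Schwarz
inequality, for $s\leq i\leq t$,
\[
m(i)(f(i)-f(t))^2\leq(t-i)\sum_{n=i}^{t-1}m(i)(f(n+1)-f(n))^2
\leq(t-i)\,\mathcal E.
\]
The mean minimizes the quadratic deviation, and $t-s\leq2R$. Therefore
\[
\sum_{i=s}^tm(i)(f(i)-f_B)^2\leq\sum_{i=s}^tm(i)(f(i)-f(t))^2
\leq R(2R+1)\,\mathcal E\leq3R^2\mathcal E.\qedhere
\]
\end{proof}

\begin{thebibliography}{CKLP22}

\bibitem[BE85]{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives},
S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985,
177--206.

\bibitem[BPS26]{BPS} G.~Blachar, H.~Pajot and J.~Salez, \emph{Edge-regular graphs
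with non-negative curvature have polynomial growth}, arXiv:2606.11094.

\bibitem[CKLP22]{CKLP} D.~Cushing, S.~Kamtue, S.~Liu and N.~Peyerimhoff,
\emph{Bakry-\'Emery curvature on graphs as an eigenvalue problem}, Calc. Var.
Partial Differential Equations 61 (2022).

\bibitem[Del99]{Del} T.~Delmotte, \emph{Parabolic Harnack inequality and
estimates of Markov chains on graphs}, Rev. Mat. Iberoamericana 15 (1999),
181--232.

\bibitem[DLZ26]{DLZ} Y.~Ding, S.~Liu and C.~Zhou, \emph{Wang's log-Harnack
inequality for Markov chains and its applications}, arXiv:2611.02010.

\bibitem[DS91]{DS} P.~Diaconis and D.~Stroock, \emph{Geometric bounds for
eigenvalues of Markov chains}, Ann. Appl. Probab. 1 (1991), 36--61.

\bibitem[GHH26]{GHH} Q.~Guo, X.~Huang and Y.~C.~Huang, \emph{Nonnegative
Bakry-\'Emery curvature on bounded-degree graphs implies volume doubling and
Poincar\'e inequalities}, arXiv:2607.15522.

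\bibitem[Gri99]{Gri} A.~Grigor'yan, \emph{Analytic and geometric background of
recurrence and non-explosion of the Brownian motion on Riemannian manifolds},
Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem[HL16]{HL} B.~Hua and Y.~Lin, \emph{Graphs with large girth and
nonnegative curvature dimension condition}, arXiv:1608.07000.

\bibitem[HM17]{HM} B.~Hua and F.~M\"unch, \emph{Ricci curvature on birth-death
processes}, arXiv:1712.01494; Axioms 12 (2023), no.~5, 428.

\bibitem[KLW13]{KLW} M.~Keller, D.~Lenz and R.~K.~Wojciechowski, \emph{Volume
growth, spectrum and stochastic completeness of infinite graphs}, Math. Z. 274
(2013), 905--932.

\bibitem[LY86]{LiYau} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[LY10]{LinYau} Y.~Lin and S.-T.~Yau, \emph{Ricci curvature and eigenvalue
estimate on locally finite graphs}, Math. Res. Lett. 17 (2010), 343--356.

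\bibitem[M\"un19]{Mu} F.~M\"unch, \emph{Li-Yau inequality under $CD(0,n)$ on
graphs}, arXiv:1909.10242.

\bibitem[RP25]{RP} E.~Russ and H.~Pajot, \emph{Infinite graphs satisfying the
Bakry-\'Emery curvature condition $CD(0,n)$: The modified heat equation and
applications to geometric analysis}, arXiv:2507.19235.

\bibitem[Sch99]{Sch} M.~Schmuckenschl\"ager, \emph{Curvature of nonlocal Markov
generators}, Convex Geometric Analysis, MSRI Publ. 34, Cambridge Univ. Press,
1999, 189--197.

\end{thebibliography}

\end{document}
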